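# Streaming Symmetric Norms via Order Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Błasiok, Braverman, Chestnut, Krauthgamer and Yang proved that every symmetric norm $l$ on $\mathbb{R}^n$ can be $(1\pm\epsilon)$-approximated in a turnstile stream with $\mathrm{mmc}(l)^2\cdot\mathrm{poly}(\log(n)/\epsilon)$ bits, where $\mathrm{mmc}(l)$ is the maximum modulus of concentration. We give a short, self-contained proof of this theorem. For every $k$, our algorithm estimates the $k$-th largest magnitude of the input by an order statistic of a subsampled CountSketch, and it returns the norm of these $n$ estimates. The proof needs no level sets, no classification of coordinates by importance, and no pseudorandom generator. It gives the bound $O(\mathrm{mmc}(l)^2\epsilon^{-4}\log^8 n)$. Separately, we shorten the proof of the accompanying $\Omega(\mathrm{mmc}(l)^2)$ lower bound.

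## 1 Introduction

Estimating a norm is one of the basic tasks in the theory of data streams. In the *turnstile model*, a vector $v\in\mathbb{Z}^n$ starts at zero and each update adds $\pm1$ to one coordinate, with $|v_i|\le\mathrm{poly}(n)$ throughout. An algorithm sees each update once and must approximate the norm of the final vector in small memory.

Błasiok, Braverman, Chestnut, Krauthgamer and Yang [BBC+17] determined the memory required, up to $\mathrm{poly}(\log(n)/\epsilon)$ factors, for every *symmetric* norm, meaning a norm unaffected by permuting the coordinates or changing their signs. Their answer is geometric. For $m\le n$, restrict $l$ to the first $m$ coordinates. Let $\mathfrak{b}_m$ be its maximum on the Euclidean sphere $S^{m-1}$, and let $\mathrm{M}_m$ be its median under the uniform measure on that sphere. The *maximum modulus of concentration* is
$$\mathrm{mmc}(l):=\max_{m\le n}\ \mathfrak{b}_m/\mathrm{M}_m\ \ge 1,$$
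and the space complexity is roughly its square.

Their algorithm groups the coordinates into levels by magnitude and estimates how many lie in each level. Much of the proof is spent on the consequences of this choice. Some levels cannot be counted in small space, so one must identify those that can and show that the others are negligible. The right sampling rate for a level depends on its unknown size. Noise can also push a coordinate into the wrong level.

We ask the inverse question: *how large is the coordinate of rank $k$?* The right sampling rate then depends only on $k$, and a small amount of noise changes the answer by a small amount. All ranks can be treated alike.

### 1.1 Our Results

We prove the main theorem of [BBC+17] in the following form.

**Theorem 1.1** (Main Theorem). *For every symmetric norm $l$ on $\mathbb{R}^n$ and every $0<\epsilon\le1$, a one-pass turnstile algorithm using $O(\mathrm{mmc}(l)^2\epsilon^{-4}\log^8 n)$ bits outputs a value in $[(1-\epsilon)l(v),(1+\epsilon)l(v)]$ with probability at least $0.99$.*

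The space bound includes all random bits. The bound derived in the full version of [BBC+17] is $O(\mathrm{mmc}(l)^2\epsilon^{-14}\log^{19}n)$. Like theirs, our sketch is linear and universal: it depends on $l$ only through an upper bound on $\mathrm{mmc}(l)$.

The proof of Theorem 1.1 occupies Sections 2 and 3. To complete the characterization, Section 4 gives an independent proof of the lower bounds of [BBC+17, Theorems 1.2 and 1.4].

**Theorem 1.2** (Lower Bound). *Let $l$ be a symmetric norm on $\mathbb{R}^n$ and let $D\ge1$. A one-pass turnstile algorithm whose output lies in $[l(v),D\,l(v)]$ with probability at least $0.99$ needs $\Omega(\mathrm{mmc}(l)^2/D^2)$ bits. In particular, a $(1\pm1/6)$-approximation needs $\Omega(\mathrm{mmc}(l)^2)$ bits.*

### 1.2 Overview of Techniques

**Upper Bound.** To estimate the $k$-th largest magnitude, keep each coordinate with probability $1/s$, where $s\approx\max\{1,\epsilon^2k\}$. Run CountSketch on the sample and report the $\lceil k/s\rceil$-th largest estimated magnitude.

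This incurs two errors. First, sampling displaces the rank by up to $\epsilon k$. That is harmless, because deleting every $(1/\epsilon)$-th entry of a sorted vector costs at most an $\epsilon$ fraction of any symmetric norm. Second, CountSketch adds a small multiple of $T_k$, the Euclidean length of the tail beyond rank $k$ divided by $\sqrt k$. For a particular $k$, this error may far exceed the quantity being estimated. We never need to know when that happens, because the whole vector $T$ satisfies $l(T)=O(\mathrm{mmc}(l)\log^2n)\cdot l(v)$. The triangle inequality finishes the proof.

**Lower Bound.** We keep the reduction of [BBC+17] from set disjointness, which uses cyclic shifts of a vector maximizing the norm. We replace their Gaussian multipliers by random signs. Signs preserve a symmetric norm exactly, so the intersecting case needs no anti-concentration estimate.

### 1.3 Related Work

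Running CountSketch [CCF02] at geometrically decreasing sampling rates is the method of Indyk and Woodruff [IW05], and it underlies both [BBC+17] and this paper. We change the decoder and the analysis. Later work on symmetric norms, for sliding windows [BWZ21], distance oracles [DSWZ22] and differential privacy [BMWZ23], retains the decomposition into levels. We know of no earlier proof of the theorem that avoids it.

Closest to our sketching step is the work of Lin, Nguyen and Woodruff [LNW26] on trimmed frequency moments. They observe that sampling at rate about $1/(\epsilon^2k)$ reduces the CountSketch error to a small multiple of $T_k$. They then estimate top-$k$ moments through level sets, assuming that the $k$-th magnitude is not much smaller than $T_k$. Estimating ranks to relative error from samples at several rates is also familiar for streams of explicit values [GZ03].

Our two inequalities for norms have antecedents as well. Lemma 3.3 is a discrete form of the classical bound on dilations in rearrangement-invariant spaces [LT79, Section 2.b]. Its averaging proof adapts an argument that [BBC+17, Lemma 3.5] applies to one level at a time. Lemma 3.4 is a Hardy-type inequality in the spirit of Boyd [Boy69]. Its first step, inequality (2), is the easy direction of the comparison between medians and flat vectors in [BBC+17, Lemma 3.12]. We prove both lemmas from scratch and assume no result of [BBC+17].

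## 2 Preliminaries

Assume $n\ge2$ and set $L:=\log_2(4n)$. Inequalities between vectors are coordinate-wise. We write $x^*_1\ge\dots\ge x^*_n$ for the sorted magnitudes of $x$, and put $x^*_m:=0$ for $m>n$. Sorting preserves coordinate-wise inequalities, so
$$|x^*_j-z^*_j|\le l_\infty(x-z)\qquad\text{for all } j. \tag{1}$$

Symmetric norms are *monotone*. Indeed, if $|x|\le|z|$, then $x$ is a convex combination of sign changes of $z$, and hence $l(x)\le l(z)$.

The only outside geometric fact needed for Theorem 1.1 is the standard bound on spherical caps.

**Fact 2.1** ([Bal97, Lemma 2.2]). *If $X$ is uniform on $S^{m-1}$ and $t\ge0$, then $\Pr[|X_1|>t]\le2e^{-mt^2/2}$.*

We use the usual *median trick*. If each of $R$ independent estimates lies in a given interval with probability at least $3/4$, then by Hoeffding's inequality their median lies there with probability at least $1-e^{-R/8}$. We always take $R$ odd. For completeness, we also recall CountSketch together with its proof.

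**Lemma 2.2** (CountSketch [CCF02]). *For every $B\ge1$ there is a linear sketch of $O(B\log^2n)$ bits that, for a stream vector $x$, gives query access to an integer vector $\hat x$ with the following property. For every fixed $H\subseteq[n]$ with $|H|\le B$, with probability at least $19/20$,*
$$l_\infty(\hat x-x)^2\le\frac1B\sum_{i\notin H}x_i^2 .$$

*Proof.* Let $W$ be the power of two in $[8B,16B)$. Independently choose pairwise independent hash functions $h:[n]\to[W]$ and $\sigma:[n]\to\{\pm1\}$. Maintain the counters $C_a=\sum_{h(j)=a}\sigma(j)x_j$, and estimate $x_i$ by $\sigma(i)C_{h(i)}$.

The probability that $i$ collides with another index in $H$ is at most $1/8$. The error contributed by indices outside $H$ has second moment at most $\frac1W\sum_{j\notin H}x_j^2$, so its square exceeds the claimed bound with probability at most $1/8$. Let $\hat x_i$ be the median of $O(\log n)$ independent repetitions, and take a union bound over $i$. □

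Our model is that of [BBC+17]. The algorithm knows $\mathrm{mmc}(l)$, and an oracle `NORM` evaluates $l$ on any vector whose coordinates the algorithm can supply on request.

## 3 An Algorithm for Symmetric Norms

We first state what the sketch recovers. We then show that its two kinds of error have little effect on the norm, construct the sketch, and deduce Theorem 1.1. Throughout, $q\ge2$ is an integer.

### 3.1 Shifted Vectors and the Tail Vector

**Definition 3.1.** *Given $v\in\mathbb{R}^n$, define the shifted vectors $v^-,v^+\in\mathbb{R}^n$ and the tail vector $T\in\mathbb{R}^n$ by*
$$v^-_k:=v^*_{k+\lfloor k/q\rfloor},\qquad v^+_k:=v^*_{k-\lfloor k/q\rfloor},\qquad T_k:=\Big(\frac1k\sum_{m>k}(v^*_m)^2\Big)^{1/2}.$$

All three vectors are nonnegative and nonincreasing. The next theorem, proved in Section 3.4, does not involve the norm $l$.

**Theorem 3.2** (Sorted Recovery). *For every $0<\delta\le1$ there is a linear sketch of $O(q^2\delta^{-2}\log^4n)$ bits that gives query access to a vector $y\in\mathbb{R}^n_{\ge0}$ such that, with probability at least $0.99$,*
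$$v^--\delta T\ \le\ y\ \le\ v^++\delta T.$$

### 3.2 Shifted Ranks Nearly Preserve the Norm

**Lemma 3.3** (Shift Lemma). *Every symmetric norm $l$ satisfies $l(v^-)\ge(1-\frac1q)\,l(v)$ and $l(v)\ge(1-\frac1q)\,l(v^+)$.*

*Proof.* Let $u\in\mathbb{R}^n$ be nonnegative and nonincreasing. Cut $[n]$ into consecutive blocks of length $q$, the last possibly shorter. For $c\in[q]$, obtain $u^{(c)}$ by zeroing the $c$-th entry of every block that has one.

The $q$-th entry of a full block is its smallest, so a rearrangement of $u^{(c)}$ within blocks is at most $u^{(q)}$. Since $\sum_c u^{(c)}=(q-1)u$, we get
$$(q-1)\,l(u)\le\sum_{c=1}^q l(u^{(c)})\le q\,l(u^{(q)}).$$

Now close the gaps in $u^{(q)}$ by moving each surviving entry $u_m$ to position $k=m-\lfloor m/q\rfloor$. If $u=v^*$, this entry is $v^*_{k+\lfloor m/q\rfloor}\le v^-_k$, so $l(u^{(q)})\le l(v^-)$. If $u=v^+$, this entry is $v^*_k$, so $l(u^{(q)})\le l(v)$. □

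### 3.3 The Tail Vector Has Small Norm

This is the only step of the upper bound that uses the definition of $\mathrm{mmc}(l)$.

**Lemma 3.4** (Tail Lemma). *Every symmetric norm $l$ satisfies $l(T)\le2L^2\,\mathrm{mmc}(l)\,l(v)$.*

*Proof.* Let $\varphi(m)$ be the norm of a vector with $m$ ones and $n-m$ zeros. Let $X$ be uniform on $S^{m-1}$. By Fact 2.1, $l_\infty(X)$ exceeds $\sqrt{2L/m}$ with probability at most $2me^{-L}<1/2$. Monotonicity gives $l(X)\le l_\infty(X)\varphi(m)$, and therefore $\mathrm{M}_m\le\sqrt{2L/m}\,\varphi(m)$.

For $k\le m$, the sphere $S^{m-1}$ contains a vector with $k$ entries equal to $1/\sqrt k$. Hence
$$\frac{\varphi(k)}{\sqrt k}\le\mathfrak{b}_m\le\mathrm{mmc}(l)\,\mathrm{M}_m\le\sqrt{2L}\,\mathrm{mmc}(l)\,\frac{\varphi(m)}{\sqrt m}. \tag{2}$$
Monotonicity also gives $v^*_m\varphi(m)\le l(v)$. Combining this with (2),
$$\big(T_k\,\varphi(k)\big)^2=\sum_{k<m\le n}(v^*_m)^2\,\frac{\varphi(k)^2}{k}\le2L\,\mathrm{mmc}(l)^2\sum_{k<m\le n}\frac{l(v)^2}{m}\le2L^2\,\mathrm{mmc}(l)^2\,l(v)^2 .$$

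Finally, split $[n]$ into at most $L$ intervals $[k,2k)\cap[n]$ with $k=1,2,4,\dots$. Since $T$ is nonincreasing, its restriction to such an interval has norm at most $T_k\varphi(k)\le 2L\,\mathrm{mmc}(l)\,l(v)$. Summing over the intervals proves the lemma. □

### 3.4 Recovering the Sorted Vector

Set $r:=40q^2$ and $B:=40r/\delta^2$.

---

**Algorithm 1** `SortedSketch`

1. **Before the stream.** For each power of two $s\in[n]$, choose a set $S_s\subseteq[n]$ containing each index with probability $1/s$, pairwise independently.
2. **During the stream.** For each $s$, maintain a CountSketch with parameter $B$ and fresh randomness, ignoring updates to coordinates outside $S_s$.
3. **On query $k\in[n]$.** Let $s$ be the largest power of two not exceeding $\lceil k/r\rceil$, and let $\hat x$ be the output of the corresponding CountSketch. Return $\hat x^*_{\lceil k/s\rceil}$.

---

*Proof of Theorem 3.2.* Fix $k$. We show that Algorithm 1 answers within $[v^-_k-\delta T_k,\ v^+_k+\delta T_k]$ unless one of five events occurs, each of probability at most $1/20$.

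For the analysis, number the coordinates so that $|v_m|=v^*_m$. Let $S=S_s$ be the set used in Step 3, and let $x$ be $v$ with the coordinates outside $S$ zeroed. Put $j:=\lceil k/s\rceil$ and $d:=\lfloor k/q\rfloor$. The choice of $s$ ensures that
$$s-1\le k/r\qquad\text{and}\qquad k/s\le2r.$$

*Sampling error.* For $0\le m\le\min\{2k,n\}$, the integer $N(m):=s\,|S\cap[m]|$ has mean $m$ and variance $m(s-1)\le2k^2/r$. Since $d+1>k/q$, Chebyshev's inequality gives
$$\Pr\big[\,|N(m)-m|\ge d+1\,\big]\le2q^2/r=1/20. \tag{3}$$

If $x^*_j>v^*_{k-d}$, then at least $j$ of the first $k-d-1$ indices were sampled, so $N(k-d-1)\ge k$. If $x^*_j<v^*_{k+d}$, then $k+d\le n$ and at most $j-1$ of the first $k+d$ indices were sampled, so $N(k+d)\le k-1$. By (3), each of these two events has probability at most $1/20$. When neither occurs,
$$v^-_k\le x^*_j\le v^+_k .$$

*Sketching error.* Let $H:=S\cap[k]$. Then
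$$\mathbb{E}\,|H|=\frac ks\le2r,\qquad \mathbb{E}\sum_{i\notin H}x_i^2=\frac ks\,T_k^2\le2rT_k^2 .$$
By Markov's inequality, each of the bounds $|H|\le40r$ and $\sum_{i\notin H}x_i^2\le40rT_k^2$ fails with probability at most $1/20$. Fix any $S$ satisfying both. Since $40r\le B$, Lemma 2.2 gives $l_\infty(\hat x-x)\le\delta T_k$ except with probability $1/20$. By (1), this implies $|\hat x^*_j-x^*_j|\le\delta T_k$.

*Amplification and space.* The answer to query $k$ thus lies in the required interval with probability at least $3/4$. Let $y_k$ be the median answer of $O(\log n)$ independent copies of Algorithm 1. The median trick and a union bound over $k\in[n]$ give the stated guarantee.

In total there are $O(\log^2n)$ CountSketches, each of $O(B\log^2n)$ bits, and each set $S_s$ is described by an $O(\log n)$-bit hash function. To find $\hat x^*_j$, binary search over its integer value, counting the indices $i$ with $|\hat x_i|$ at or above the current threshold. This takes $O(\log^2n)$ bits of workspace, so neither $\hat x$ nor $y$ is ever stored. The total is $O(B\log^4n)=O(q^2\delta^{-2}\log^4n)$ bits. □

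### 3.5 Putting It Together

*Proof of Theorem 1.1.* Let $\mu\ge\mathrm{mmc}(l)$, and apply Theorem 3.2 with
$$q:=\lceil3/\epsilon\rceil,\qquad\delta:=\frac{1}{2qL^2\mu}.$$
At the end of the stream, use `NORM` to output $l(y)$.

Lemma 3.4 gives $\delta\,l(T)\le l(v)/q$. With probability at least $0.99$, we have $0\le v^-\le y+\delta T$ and $0\le y\le v^++\delta T$. In that case monotonicity, the triangle inequality and Lemma 3.3 yield
$$\Big(1-\frac2q\Big)l(v)\le l(v^-)-\delta\,l(T)\le l(y)\le l(v^+)+\delta\,l(T)\le\Big(\frac q{q-1}+\frac1q\Big)l(v).$$
Both outer factors are within $3/q\le\epsilon$ of $1$. The space is $O(q^2\delta^{-2}\log^4n)=O(\mu^2\epsilon^{-4}\log^8n)$ bits, and taking $\mu=\mathrm{mmc}(l)$ proves the theorem. □

The success event does not depend on $l$. Thus, with probability at least $0.99$, one sketch is accurate *simultaneously* for all symmetric norms with $\mathrm{mmc}(l)\le\mu$.

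## 4 Lower Bound

In $t$-party disjointness, each of $t\ge2$ players holds a subset of $[m]$. Either the sets are pairwise disjoint, or one element belongs to all of them and they are otherwise disjoint. The players must decide which case holds. We use two published results.

**Theorem 4.1** ([CKS03, Gro09]). *A public-coin protocol for $t$-party disjointness on $[m]$ with error at most $1/10$ communicates $\Omega(m/t)$ bits in total.*

**Theorem 4.2** (Lévy; see [MS86, Section 2]). *There are absolute constants $C,c>0$ such that, if $X$ is uniform on $S^{m-1}$ and $f$ is $1$-Lipschitz with median $M$, then $\Pr[f(X)>M+\lambda]\le Ce^{-cm\lambda^2}$ for all $\lambda>0$.*

**Lemma 4.3.** *We have $\mathfrak{b}_m=O(\sqrt m\,\mathrm{M}_m)$, and a standard Gaussian vector $g\in\mathbb{R}^m$ satisfies $\mathbb{E}\,l(g)=O(\sqrt m\,\mathrm{M}_m)$.*

*Proof.* Let $\theta$ maximize $l$ on $S^{m-1}$. A supporting functional of $l$ at $\theta$ has Euclidean norm at most $\mathfrak{b}_m$ and takes the value $\mathfrak{b}_m$ at $\theta$, so it equals $\mathfrak{b}_m\theta$. Hence $l(x)\ge\mathfrak{b}_m|\langle x,\theta\rangle|$ for all $x\in\mathbb{R}^m$.

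The vector $X=g/l_2(g)$ is uniform on the sphere and independent of $l_2(g)$. With probability greater than $1/2$, both $|\langle g,\theta\rangle|\ge1/10$ and $l_2(g)\le2\sqrt m$. Therefore $\mathrm{M}_m\ge\mathfrak{b}_m/(20\sqrt m)$.

Since $l$ is $\mathfrak{b}_m$-Lipschitz on $\mathbb{R}^m$, integrating Theorem 4.2 gives $\mathbb{E}\,l(X)\le\mathrm{M}_m+O(\mathfrak{b}_m/\sqrt m)=O(\mathrm{M}_m)$. Multiplying by $\mathbb{E}\,l_2(g)\le\sqrt m$ completes the proof. □

*Proof of Theorem 1.2.* We may assume $D\le\mathrm{mmc}(l)$, since otherwise the bound is trivial. Choose $m$ with $\mathfrak{b}_m/\mathrm{M}_m=\mathrm{mmc}(l)$, and let $\theta$ maximize $l$ on $S^{m-1}$. The integer vector $u$ with $u_i=\lceil\sqrt m\,|\theta_i|\rceil$ satisfies $l(u)\ge\sqrt m\,\mathfrak{b}_m$ and $l_2(u)\le2\sqrt m$.

Let $w_1,\dots,w_m$ be the cyclic shifts of $u$, with all $m^2$ entries multiplied by independent public random signs. Then $l(w_j)=l(u)$ for every $j$. For $J\subseteq[m]$, write $w_J:=\sum_{j\in J}w_j$. We have
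$$\mathbb{E}\,l(w_J)\le\mathbb{E}\,l(w_{[m]})\le\sqrt{\pi/2}\;l_2(u)\,\mathbb{E}\,l(g)=:A .$$
Both steps are Jensen's inequality. The first adds independent vectors of mean zero. The second multiplies each sign by the magnitude of an independent standard Gaussian, which has mean $\sqrt{2/\pi}$. This turns $w_{[m]}$ into a vector distributed as $l_2(u)\,g$. By Lemma 4.3, $A=O(m\,\mathrm{M}_m)$ and $\mathrm{mmc}(l)=O(\sqrt m)$, so
$$t:=1+\lceil40DA/l(u)\rceil=O\big(D\sqrt m/\mathrm{mmc}(l)\big).$$

Given an instance of $t$-party disjointness, each player in turn adds $w_j$ to the stream for every $j$ in their set, then passes on the algorithm's memory. The stream has polynomial length. Let $J$ be the set of elements held by exactly one player. By Markov's inequality, $l(w_J)\le20A$ with probability at least $0.95$. Suppose this holds and the algorithm succeeds.

- If the sets are disjoint, then $v=w_J$ and the output is at most $20DA$.
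- If they share an element $j$, then $v=tw_j+w_J$ and the output is at least $t\,l(u)-20A>20DA$.

The players therefore solve disjointness with error at most $0.06$. By Theorem 4.1, the memory has $\Omega(m/t^2)=\Omega(\mathrm{mmc}(l)^2/D^2)$ bits. Finally, a $(1\pm1/6)$-approximation multiplied by $6/5$ satisfies the hypothesis with $D=7/5$. □

## 5 Concluding Remarks

The factor $\epsilon^{-4}$ in Theorem 1.1 has two sources. Locating a rank takes about $\epsilon^{-2}$ samples, and reducing the CountSketch noise costs another $\epsilon^{-2}$. We have not tried to optimize this product or the logarithms. Can one achieve $\mathrm{mmc}(l)^2\epsilon^{-2}\,\mathrm{polylog}(n)$ bits for every symmetric norm?

For large $D$, [BBC+17] also gives an algorithm that matches Theorem 1.2 up to logarithmic factors. We have not reproved that extension here.
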